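\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{Partitions of $\R^{3}$ into unit circles are not $\sigma$-compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

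\begin{abstract} Conway and Croft showed, by transfinite induction, that $\R^{3}$ is a disjoint union of circles of radius one. We prove that no such partition is an $F_{\sigma}$ subset of the space of circles. In particular, it cannot be assembled from countably many continuously parametrised families, although Szulkin showed that this is possible if the radii may vary. Earlier, Cobb had ruled out partitions which are continuous everywhere. The result answers the $F_{\sigma}$ case of Hamkins's question on Borel partitions. \end{abstract}

\maketitle

\section{Introduction}

Can one write down a partition of $\R^{3}$ into congruent circles? The question arises from two classical results, of Conway and Croft \cite{CC} and of Szulkin \cite{Sz}:
\begin{itemize}
\item[(CC)] using a well-ordering of $\R$, one can partition $\R^{3}$ into unit circles;
\item[(Sz)] by an explicit construction, one can partition $\R^{3}$ into circles of varying radii.
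\end{itemize}
Hamkins \cite{Ha} asked whether a partition as in (CC) can be Borel, see also \cite[Question 1]{Fa}. Here a partition is viewed as a subset of the manifold $\calM \cong \R^{3} \times \R\PP^{2}$ of unit circles. Szulkin's partition is a countable union of semialgebraic families, so it is $\sigma$-compact. The same holds for anything built from countably many continuous images of manifolds. We show that no construction of this kind exists for unit circles.

\begin{thm}\label{main} Let $\calP \subset \calM$ be a partition of $\R^{3}$, and let $c(x)$ be the member of $\calP$ through $x$. Then $\calP$ is not $\sigma$-compact. Equivalently, $\R^{3}$ cannot be covered by countably many closed sets on each of which $c$ is continuous. \end{thm}

\subsection{Earlier results} Cobb \cite{Co} proved that there is no continuous decomposition of $\R^{3}$ into circles, so $\calP$ cannot be closed. As far as we know, this was the only available lower bound for the complexity of $\calP$. Some bounded open sets do admit continuous partitions into unit circles. They were studied by Asimov, Frick, Harrison and Pegden \cite{AFHP}, who showed that the circles in a connected example are pairwise linked.

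On the set-theoretic side, Jonsson and W\"astlund \cite{JW} refined (CC) by making the circles unlinked. Fatalini \cite{Fa} proved that an analytic partition would be Borel, that a coanalytic one exists if $V = L$, and that partitions exist in some models with no well-ordering of $\R$.

There is a parallel problem for planar sets meeting every line in exactly two points. Such sets cannot be $F_{\sigma}$, by work of Larman \cite{La} and Baston and Bostock \cite{BB}. Theorem \ref{main} is the counterpart of their result for circles.

\subsection{Outline of the proof} If $\calP$ is $\sigma$-compact, then $c$ is continuous on a dense open set, and nearby circles there are linked. We will show that the parity of linking numbers survives all the discontinuities of $c$. This is absurd, since distant circles are unlinked.

Some discontinuities cannot be excluded by local arguments. A torus obtained by rotating a unit circle carries a second family of unit circles, the mirror images of the first, and $c$ may switch between the two across the torus. Such a switch preserves parity. The task is to show that there are no other jumps. For this we need to know how two uncountable families of unit circles can meet each other completely (Lemma \ref{pairs}). Surfaces with two circles of arbitrary radii through each point were classified by Skopenkov and Krasauskas \cite{SK}, building on Schicho \cite{Sc}. The appendix gives a direct proof of the statement we need.

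\subsection{Why $\sigma$-compact?} The hypothesis makes $c$ continuous on a relatively open piece of every closed set. Consequently, the members of $\calP$ which meet a suitable arc form a surface that other members cannot cross. A Borel map need only be continuous on a comeagre set, and the surface may then have gaps. The full Borel question remains open.

\begin{notation} From now on, \emph{circle} means unit circle, unless stated otherwise. The union of a family $\calB \subset \calM$ is denoted $|\calB|$. An \emph{arc of circles} is a subset of $\calM$ homeomorphic to $[0,1]$, and a \emph{continuum} is a compact connected set with more than one point. Two disjoint circles are \emph{linked} if their linking number is odd.

Dimension means topological dimension. We use three facts from \cite[Chapters III--IV]{HW}: a set separating a ball in $\R^{3}$ has dimension at least $2$; a countable union of compact sets of dimension at most $1$ has dimension at most $1$; and a $2$-dimensional subset of a surface has interior points. \end{notation}

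\section{Proof of the main theorem}

\subsection{Geometric preliminaries} Let $G$ be the group of rotations about a line, or of translations along a line. Let $\rho$ be the reflection in a plane containing the line in the first case, and orthogonal to it in the second. Then $\rho$ preserves every $G$-orbit in $\R^{3}$.

\begin{lemma}\label{orbit} Let $B$ be a circle. Either $gB$ meets $g'B$ whenever $g,g' \in G$ are close enough, or $(g,x) \mapsto gx$ is an analytic embedding of $G \times B$. \end{lemma}

\begin{proof} Let $B$ have centre $p$ and unit normal $n$. The $G$-orbits are the fibres of a map $\Psi \colon \R^{3} \to \R^{2}$. For translations it is a projection, and for rotations about $\R e$ it is $\Psi(x) = (|x|^{2},x \cdot e)$. On $B$ we have $|x|^{2} = 1 - |p|^{2} + 2p \cdot x$, so $\Psi|_{B}$ is the restriction of an affine map.

If this map is not injective on the plane of $B$, then $B$ lies on a $G$-invariant sphere or plane, where nearby congruent circles meet. If $B$ meets the axis of rotation, all the circles $gB$ share a point. In the remaining case $\Psi$ embeds $B$, and $G$ acts freely on $GB$. \end{proof}

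For rotations about $\R e$, the proof shows that the second alternative implies
\begin{equation}\label{nondeg} n \cdot (e \times p) \neq 0. \end{equation}
A \emph{standard pair} $(\calA^{\ast},\calB^{\ast})$ consists of two families of one of the following types.
\begin{itemize}
\item[(I)] $\calA^{\ast} = \{g\rho B : g \in G\}$ and $\calB^{\ast} = \{gB : g \in G\}$, where $B$ satisfies the second alternative of Lemma \ref{orbit}.
\item[(II)] $\calA^{\ast} = \{o + b + A_{0} : b \in B_{0}\}$ and $\calB^{\ast} = \{o + a + B_{0} : a \in A_{0}\}$, where $o \in \R^{3}$, and $A_{0},B_{0}$ are distinct circles centred at the origin.
\end{itemize}
A family of type (II) is a union of two arcs, each consisting of circles in distinct parallel planes.

\emph{A standard pair is determined by any infinite subset of either of its families.} Indeed, the centres in such a subset are distinct, and they determine the line or round circle on which all the centres lie. This gives $G$, or the path of the translations. The types cannot be confused, because infinitely many rotated copies with parallel planes would violate \eqref{nondeg}.

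\begin{lemma}\label{pairs} Let $\calA,\calB \subset \calM$ be uncountable. Assume that the members of $\calA$ are pairwise disjoint, and that each of them meets each member of $\calB$. Then $\calA \cap \calA^{\ast}$ and $\calB \cap \calB^{\ast}$ are uncountable for some standard pair. \end{lemma}

The proof is in Appendix \ref{appendixA}. We use the lemma in the following form.

\begin{cor}\label{pairsCor} If, in addition, $\calA$ is an arc, then $\calA \subset \calA^{\ast}$ and $\calB \setminus \calB^{\ast}$ is countable. \end{cor}

\begin{proof} The set $\calA \setminus \calA^{\ast}$ is open in $\calA$, so it is empty or uncountable. If either claim failed, Lemma \ref{pairs} would apply to $(\calA \setminus \calA^{\ast},\calB \cap \calB^{\ast})$ or to $(\calA \cap \calA^{\ast},\calB \setminus \calB^{\ast})$, contrary to the uniqueness above. \end{proof}

By a \emph{torus} we mean the surface $S = GB$ of a pair of type (I), where $G$ consists of rotations and $B$ winds around the axis. The two families are its \emph{rulings}. Each ruling partitions $S$. The longitude $\varphi$ has degree $\pm 1$ on $B$, and $\rho$ changes $\varphi$ to $-\varphi$. It follows that every circle of one ruling crosses every circle of the other within $S$, and that
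\begin{equation}\label{homology} \text{all the ruling circles of $S$ have the same class in } H_{1}(S;\mathbb{Z}/2). \end{equation}
Tori are said to converge if their axes and suitable generating circles do.

If a standard family is not a ruling of a torus, then its disjoint members are unlinked. Either they lie in parallel planes, or $\varphi$ has degree zero on $B$. In the latter case, contracting $\varphi$ to a constant moves $B$ and $gB$ disjointly into different half-planes.

\begin{lemma}\label{tangent} Let $A$ be a ruling circle of a torus $S$. Assume that $A$ belongs to a standard family $\calB^{\ast}$, whose velocity at $A$ is everywhere tangent to $S$. Then $\calB^{\ast}$ is the ruling of $S$ containing $A$. \end{lemma}

\begin{proof} Let $A$ have centre $p$ and normal $n$. Let $X$ be the infinitesimal rotation about the axis of $S$, and let $X'$ be the infinitesimal rotation or translation giving the velocity of $\calB^{\ast}$. At $p + u \in A$, the components of $X$ along $u$ and $n$ have the form $(a \cdot u, \gamma + b \cdot u)$, where $a,b \perp n$ and $X(p) = a + \gamma n$. This pair never vanishes, by Lemma \ref{orbit}. We have $\gamma \neq 0$ by \eqref{nondeg}, and $a \neq 0$ since the axis is not parallel to the plane of $A$.

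With primes for $X'$, the hypothesis reads
\begin{displaymath} (a \cdot u)(\gamma' + b' \cdot u) = (a' \cdot u)(\gamma + b \cdot u), \qquad |u| = 1, \ u \perp n. \end{displaymath}
Taking $u \perp a$ gives $a' = \mu a$, and then $(\gamma',b') = \mu(\gamma,b)$. Thus $X' - \mu X$ is a rotation about the axis of $A$, say with angular velocity $\nu n$. Also $\mu \neq 0$, since the centres of $\calB^{\ast}$ move. For both $X$ and $X'$, the angular velocity is orthogonal to the value at $p$. This gives $\mu\nu\gamma = 0$, so $X' = \mu X$. \end{proof}

\subsection{The singular set and its walls} For the rest of the section, assume that $\calP$ is a $\sigma$-compact partition of $\R^{3}$. Its members are called \emph{leaves}. The union of a compact family of leaves is compact, and $c$ is continuous on it. Hence Baire's theorem gives the following.
\begin{itemize}
\item[(B)] If an open set $O$ meets a closed set $E$, then there is an open ball $U \subset O$ meeting $E$ such that $K := |c(E \cap \overline{U})|$ is compact and $c|_{K}$ is continuous.
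\end{itemize}
Let $\Omega$ be the largest open set on which $c$ is continuous, and write
\begin{displaymath} F := \R^{3} \setminus \Omega \quad \text{and} \quad \calX := \overline{c(\Omega)} \subset \calM. \end{displaymath}
Part (iii) of the next lemma is due to \cite{AFHP}; we include a short proof.

\begin{lemma}\label{basic} \textup{(i)} $\Omega$ is dense, and both $\Omega$ and $F$ are unions of leaves.

\textup{(ii)} Every point lies on a member of $\calX$. A member of $\calX$ which meets $\Omega$ is a leaf.

\textup{(iii)} A leaf in $\Omega$ is linked with all the other leaves passing close enough to it. \end{lemma}

\begin{proof} Density follows from (B), and (ii) from compactness and continuity. Given $x \in \Omega$, take a small open disc $D \ni x$ orthogonal to $c(x)$. Each leaf meets $D$ at most once, so $|c(D)|$ is a continuous injective image of $D \times S^{1}$. By invariance of domain it is open, and $c$ is continuous on it. This proves (i).

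The parity of the linking number is the same for all pairs of distinct leaves in $c(D)$, by connectedness, so it suffices to find one linked pair. Choose the centres $p$ and normals $n$ continuously. The function $(n + n') \cdot (p - p')$ is antisymmetric, so it vanishes for some pair $C \neq C'$. The half-turn about the line through $(p + p')/2$ with direction $n + n'$ then swaps $C$ and $C'$. In cylindrical coordinates about this line, $C$ and $C'$ are the graphs of maps $f(\varphi)$ and $f(\varphi + \pi)$ into a half-plane. Up to sign, their linking number is the winding number of the odd map $f(\varphi) - f(\varphi + \pi)$, which is odd. \end{proof}

\begin{lemma}\label{walls} Let $\calB$ be a family of circles in $F$, none of them a leaf, and let $O$ be an open set meeting $|\calB|$. Take $U$ and $K$ from \textup{(B)}, with $E = \overline{|\calB|}$. Then there are $C \in \calB$ and an arc $I \subset C \cap U$ with the following property. For every $y \in I$, there are small open balls $U_{3} \subset U_{2} \subset U_{1} \Subset U$ centred at $y$, and a neighbourhood $\calN_{0}$ of $C$, such that for all $B \in \calB \cap \calN_{0}$:
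\begin{itemize}
\item[(W1)] $c$ is injective on the arc $B \cap \overline{U}_{1}$, so $W(B) := |c(B \cap \overline{U}_{1})| \subset K$ is an annulus;
\item[(W2)] the two boundary leaves of $W(B)$ miss $U_{2}$;
\item[(W3)] every leaf in $W(B)$ which meets $U_{3}$ also meets $B \cap U_{2}$.
\end{itemize} \end{lemma}

\begin{proof} Suppose first that some $C \in \calB$ fails to be tangent to $c(y)$ at some $y \in C \cap U$. This persists on an arc $I$. A common chord of $B$ and a leaf, inside $\overline{U}_{1}$, would be almost parallel to the tangents of both $C$ and $c(y)$ at $y$. So (W1) holds if $U_{1}$ and $\calN_{0}$ are small. Otherwise, every member of $\calB$ is tangent to the leaves at all of its points in $U$. Tangent circles meet only once, so (W1) holds for any choice of $C$ and $I$.

In particular $c(y) \cap C \cap \overline{U}_{1} = \{y\}$. Leaves in $K$ which pass close to $y$ are close to $c(y)$, so they can meet $B \cap \overline{U}_{1}$ only near $y$, when $B$ is close to $C$. This gives first (W2) and then (W3). \end{proof}

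We call $W(B)$ the \emph{wall} of $B$. Note that $W(B) \subset F$. By (W2), the mod $2$ intersection number of $W(B)$ with a path in $U_{2}$ depends only on the endpoints of the path. This divides $U_{2} \setminus W(B)$ into two open sets, the \emph{sides} of the wall. By the Jordan--Brouwer theorem, $W(B) \cap U_{2}$ is their common boundary in $U_{2}$.

\begin{lemma}\label{continua} Let $\calB$ be a continuum of circles in $F$, none of them a leaf, and let $O$ be an open set meeting $|\calB|$. Then there are an arc $\calA$ of leaves and a continuum $\calB' \subset \calB$ such that every member of $\calA$ meets every member of $\calB'$ in $O$. \end{lemma}

\begin{proof} Apply Lemma \ref{walls}, and choose a continuum $\calB'$ with $C \in \calB' \subset \calB \cap \calN_{0}$. The walls depend continuously on $B \in \calB'$, and they stay in $F$. So whether two points of $U_{2} \cap \Omega$ lie on the same side of $W(B)$ does not depend on $B$. As $\Omega$ is dense, $W(B) \cap U_{2}$ does not depend on $B$ either. Let $\calA$ consist of the leaves through a closed subarc of $C \cap U_{2}$. \end{proof}

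\begin{cor}\label{noBush} There is no continuum of pairwise intersecting circles in $F$. \end{cor}

\begin{proof} At most one member is a leaf, and we may pass to a subcontinuum avoiding it. By Lemmas \ref{continua} and \ref{pairs}, uncountably many members lie in one standard family. Two of them are then disjoint. \end{proof}

\subsection{Tori in the singular set}

\begin{lemma}\label{closing} Assume that one ruling of a torus $S$ contains an arc of circles in $F$, none of them a leaf. Then $S \subset F$, and a dense open subset of the other ruling consists of leaves. \end{lemma}

\begin{proof} Let $\calB$ be the arc, and let $\mathcal{J}$ be a non-empty open subset of the other ruling. Choose an open set $O$ with $\emptyset \neq O \cap |\calB| \subset |\mathcal{J}|$. By Corollary \ref{pairsCor}, the arc of leaves from Lemma \ref{continua} lies in the other ruling, and hence in $\mathcal{J}$. These leaves meet $F$, so they lie in $F$. Finally, $F$ is closed. \end{proof}

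The two rulings of a torus cannot both contain leaves. So Lemma \ref{closing} shows that every torus in $F$ has one ruling without leaves, and one with a dense open set of leaves. We call the latter its \emph{main ruling}.

\begin{lemma}\label{compact} Let $S_{k} \subset F$ be tori meeting a bounded set. Along a subsequence, either $S_{k}$ converges to a torus in $F$, or all the ruling circles of $S_{k}$ converge to a single circle. \end{lemma}

\begin{proof} A torus lies within distance $2$ of a point on its axis. So we may assume that the axes converge, and that generating circles converge to a circle $B$. If $G$ is the limiting group, then $GB \subset F$. If $B$ is $G$-invariant, the ruling circles converge to $B$. Otherwise, Corollary \ref{noBush} excludes the first alternative of Lemma \ref{orbit}. Then $B$ misses the axis, so it still winds around it, and $GB$ is a torus. \end{proof}

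A \emph{barrier} is a torus, one of whose rulings contains an arc lying in $\calX \setminus \calP$. Barriers lie in $F$, by Lemmas \ref{basic}(ii) and \ref{closing}. Let $\calT$ consist of all the tori which are limits of barriers. Thus the tori in $\calT$ lie in $F$, and $\calT$ is closed under convergence.

Two analytic surfaces \emph{cross} along a common connected analytic curve if their generic intersection multiplicity along it is odd. Near all but isolated points of the curve, each surface then passes from one side of the other to the opposite side.

\begin{lemma}\label{crossing} A barrier $S$ cannot cross an analytic surface $R \subset F$ along a whole circle $A$ of its main ruling. \end{lemma}

\begin{proof} The other ruling contains infinitely many members of $\calX$. They are disjoint, and each crosses $A$ within $S$. So one of them would pass from one side of $R$ to the other, and all nearby circles would meet $R$. But it is a limit of leaves in $\Omega$. \end{proof}

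\begin{lemma}\label{laminar} \textup{(i)} No member of $\calX$, and no torus in $\calT$, has points both inside and outside a torus in $\calT$.

\textup{(ii)} Distinct tori in $\calT$ have no common ruling circle. \end{lemma}

\begin{proof} For $\calX$, claim (i) holds because leaves in $\Omega$ miss $F$. For tori it suffices, by approximation, to consider barriers $S,S'$. If $S$ has points on both sides of $S'$, then they cross along an analytic arc $\kappa$, near which $S \cap S' = \kappa$. By Lemma \ref{crossing} and analyticity, $\kappa$ does not lie on a circle of either main ruling. Hence, for a dense open set of $x \in \kappa$, the leaf $c(x)$ belongs to both main rulings. But then $c(x) \subset S \cap S'$ contains a subarc of $\kappa$, a contradiction.

By (i), two tori in $\calT$ are tangent along any common circle. Now (ii) follows from Lemma \ref{tangent}. \end{proof}

\subsection{From tori to linking numbers} Call a circle \emph{bad} if it is not a leaf, and either
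\begin{itemize}
\item[(1)] it belongs to $\calX$, but is not a ruling circle of any torus in $\calT$, or
\item[(2)] it belongs to the main ruling of a torus in $\calT$.
\end{itemize}
Bad circles lie in $F$, and they are limits of leaves. The definition has the following immediate consequence.
\begin{itemize}
\item[$(\ast)$] If $x \in B \in \calX$, and no bad circle passes through $x$, then either $B = c(x)$, or $B$ and $c(x)$ are the two ruling circles through $x$ of a torus in $\calT$.
\end{itemize}

\begin{lemma}\label{linking} Let $V$ be a connected open set which meets no bad circle. Then any two distinct leaves in $\Omega$ which meet $V$ are linked. \end{lemma}

\begin{proof} Let $C_{0}$ be one of them, and let $x \in V \setminus C_{0}$. The tori in $\calT$ miss $C_{0}$. So, by $(\ast)$ and \eqref{homology}, all the members of $\calX$ through $x$ have the same linking number with $C_{0}$, modulo $2$. Since $\calX$ is closed, this number is a locally constant function of $x$ on the connected set $V \setminus C_{0}$. It is odd near $C_{0}$, by Lemma \ref{basic}(iii). \end{proof}

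\begin{lemma}\label{mainLemma} There are no bad circles. \end{lemma}

\begin{proof} Suppose otherwise. Apply Lemma \ref{walls} to the family of all bad circles, with $O = \R^{3}$, to get $U,K,C$ and $I$. Inside $U$, every bad circle lies in $K$.

\smallskip
\emph{Step 1: choosing a point.} We claim that only countably many points of $C$ lie on tori in $\calT$ which do not contain $C$. Fix $q \in \mathbb{Q}^{3}$, and consider those of these tori which enclose $q$. By Lemma \ref{laminar}(i) their insides are nested, and $C$ misses either the inside or the outside of each. In the first case $S \cap C$ increases with $S$, and in the second case it decreases. The sets $S \cap C$ are finite, and a chain of finite sets has countable union. The claim follows.

So we can fix $y \in I$ such that every torus in $\calT$ through $y$ contains $C$. There are at most two such tori. Indeed, at most one has $C$ in its main ruling, by Lemma \ref{laminar}(ii). The main ruling of any other contains $c(x)$ for a dense open set of $x \in C$, so there is at most one other. Let $U_{1},U_{2},U_{3},\calN_{0}$ correspond to this $y$.

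\smallskip
\emph{Step 2: separating $C$ from $c(y)$.} Call two circles \emph{twins} if they are the two ruling circles through $y$ of a torus in $\calT$. There are at most two pairs of twins, and the pairs are disjoint.

Suppose that $C$ has a twin $\widetilde{C}$, on a torus $S$. Since $C$ is bad, it belongs to the main ruling of $S$, so $\widetilde{C} \neq c(y)$. Moreover, $\widetilde{C}$ is not a limit of bad circles. If it were, then $\widetilde{C} \cap U \subset K$. There are points of $\widetilde{C}$ tending to $y$ whose leaves lie in $S$ and tend to $C$, and this would contradict the continuity of $c|_{K}$.

Let $\calL$ be the compact set of all circles in $F$ through $y$. It is totally disconnected, by Corollary \ref{noBush}. So there is a closed neighbourhood $\calN$ of $C$, or of $\{C,\widetilde{C}\}$ if the twin exists, with $\partial\calN \cap \calL = \emptyset$. We take it so small that it contains neither $c(y)$ nor any further twin, and that all the bad circles in $\calN$ lie in $\calN_{0}$. After shrinking $U_{3}$, we have:
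\begin{itemize}
\item[(a)] no circle which meets $U_{3}$, and lies in $F$ or belongs to $\calX$, is in $\partial\calN$;
\item[(b)] for $S \in \calT$ and $x \in S \cap U_{3}$, the two ruling circles through $x$ are both in $\calN$ or both outside $\calN$;
\item[(c)] $c(x) \notin \calN$ for $x \in K \cap U_{3}$.
\end{itemize}
Here (a) follows from compactness and Lemma \ref{basic}(ii), and (c) from continuity. If (b) failed at points tending to $y$, then Lemma \ref{compact} would give either a circle in $\calL \cap \partial\calN$, or twins separated by $\calN$.

No bad circle meets $U_{3} \setminus K$. For $x$ in this set, $(\ast)$ and (b) show that a member of $\calX$ through $x$ is in $\calN$ if and only if $c(x)$ is. By (a), the condition $c(x) \in \calN$ is therefore locally constant on $U_{3} \setminus K$. It holds somewhere, by (c) and because $C$ is a limit of leaves. So $U_{3} \setminus K$ has a component $V$ with $c(V) \subset \calN$. Put
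\begin{displaymath} \Sigma := \partial V \cap U_{3} \subset K. \end{displaymath}
The set $V$ lies on one side of $W(C)$, while both sides meet $U_{3}$. Thus $\Sigma$ separates $U_{3}$, and $\dim \Sigma \geq 2$.

\smallskip
\emph{Step 3: covering $\Sigma$ by bad circles.} Consider the bad circles in $\calN$ which meet $U_{3}$. Let $\calD_{1}$ consist of those of kind (1) which are limits of leaves in $\Omega$ meeting $V$. Let $\calD_{2}$ consist of those of kind (2) which are limits of leaves meeting $V$. We claim that $\calD := \calD_{1} \cup \calD_{2}$ covers $\Sigma$.

Let $x \in \Sigma$. The leaves through a sequence in $V \cap \Omega$ tending to $x$ accumulate at some $B \in \calX \cap \calN$. These leaves miss $K$, and a circle meets a ball in a connected set, so $B \cap U_{3} \subset \overline{V}$. By (c), $B$ is not a leaf. If $B \notin \calD_{1}$, then $B$ is a ruling circle of some $S \in \calT$. Let $B'$ be the circle through $x$ in the main ruling of $S$. By (b) and (c), it lies in $\calN$ and is bad.

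If $B' = B$, then $B' \in \calD_{2}$. Otherwise, there are points of $B$ tending to $x$ whose leaves lie in $S$ and tend to $B'$. By (a) and (c) these points are eventually outside $K$, hence in $V$. So again $B' \in \calD_{2}$.

\smallskip
\emph{Step 4: the walls of $\calD$ overlap.} For $B \in \calD$, let $O_{B} \neq \emptyset$ be the part of $U_{3}$ on the side of $W(B)$ opposite to $V$. We claim that
\begin{equation}\label{avoid} W(B') \cap O_{B} = \emptyset, \qquad B,B' \in \calD. \end{equation}
A leaf meeting $V$ misses $W(B)$, so it stays on the side of $V$ throughout $U_{2}$. In the limit, $B' \cap U_{2}$ misses the opposite side. By (W3), a leaf in $W(B')$ which meets $U_{3}$ also meets $B' \cap U_{2}$. Either this leaf lies in $W(B)$, or it misses $W(B)$ and stays on the side of $V$. This proves \eqref{avoid}.

For $q \in \mathbb{Q}^{3}$, let $\calB_{q} := \{B \in \calD : q \in O_{B}\}$. These families cover $\calD$. Suppose that $\calB_{q}$ is uncountable. By \eqref{avoid}, the component of $q$ in $U_{3} \setminus W(B)$ is the same for all $B \in \calB_{q}$. Its boundary in $U_{3}$ separates $U_{3}$ and lies in all these walls. Being $2$-dimensional, this boundary has interior points in the walls. So there is an arc $\calA_{q}$ of leaves, each of which meets every member of $\calB_{q}$. Corollary \ref{pairsCor} gives a standard pair $(\calA_{q}^{\ast},\calB_{q}^{\ast})$ with $\calA_{q} \subset \calA_{q}^{\ast}$ and $\calB_{q} \setminus \calB_{q}^{\ast}$ countable.

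The union of a closed nowhere dense subset of a standard family is a closed set of dimension at most $1$. Since $\calD$ covers $\Sigma$ and $\dim \Sigma \geq 2$, there are $q$ and $i \in \{1,2\}$ such that $\calD_{i} \cap \calB_{q}$ is dense in an arc $\calB_{0} \subset \calB_{q}^{\ast}$. After shortening $\calB_{0}$, its members are disjoint, and its interior sweeps an embedded analytic annulus $R \subset F$. Each member of $\calB_{0}$ meets all of $\calA_{q}$, so none is a leaf.

\smallskip
\emph{Step 5: the case $i = 1$.} Now $\calB_{0} \subset \calX$, and its members are pairwise linked by Lemma \ref{linking}. So $\calB_{q}^{\ast}$ is a ruling of a torus, and this torus is a barrier. This is impossible, since $\calB_{0}$ contains bad circles of kind (1).

\smallskip
\emph{Step 6: the case $i = 2$.} Pick an interior member $A$ of $\calB_{0}$ which belongs to the main ruling of some $S \in \calT$. If $R$ were tangent to $S$ along $A$, then Lemma \ref{tangent} would make $\calB_{0}$ an arc of that ruling containing no leaves. So $R$ and $S$ are transversal at all but finitely many points of $A$. The leaves in $\calA_{q}$ foliate an open subset of $R$ which meets $A$. Choose a point $z \in A$ of transversality in this subset.

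Let $S'$ be a barrier very close to $S$. Near $z$, it meets $R$ transversally in an arc $\kappa$, close to an arc of $A$. This arc lies on a circle $A'$ of the main ruling of $S'$. Otherwise, some $x \in \kappa$ would have $c(x)$ in that ruling; but $c(x)$ lies in $R$ near $x$, so it would contain a subarc of $\kappa$. The circle $A'$ is close to $A$, so $A' \subset R$ by analytic continuation. Thus $S'$ crosses $R$ along $A'$, contrary to Lemma \ref{crossing}. \end{proof}

\begin{proof}[Proof of Theorem \ref{main}] If $\calP$ were $\sigma$-compact, then Lemma \ref{mainLemma} would allow us to take $V = \R^{3}$ in Lemma \ref{linking}. Any two leaves in the dense set $\Omega$ would be linked, which is false for distant leaves. The two formulations of the theorem are equivalent because $c$ is continuous on the union of a compact family of leaves, and because continuous images of closed subsets of $\R^{3}$ are $\sigma$-compact. \end{proof}

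\appendix

\section{Two families of mutually intersecting circles}\label{appendixA}

Here we prove Lemma \ref{pairs}. The dot product on $\C^{3}$ is bilinear, and $|\cdot|$ is the Hermitian norm. A vector $v$ is \emph{isotropic} if $v \cdot v = 0$. Two isotropic vectors with zero dot product are parallel.

Choose a unit normal $n$ for each circle, and view the circle as a point $(p,n) \in \C^{6}$, where $p$ is the centre. Take a minimal Zariski closed set $Z_{\calA}$ containing uncountably many members of $\calA$, and discard the other members. Do the same for $\calB$. Then $Z_{\calA}$ and $Z_{\calB}$ are irreducible, and their proper closed subsets contain only countably many members. In particular, $\calA \times \calB$ is Zariski dense in $Z_{\calA} \times Z_{\calB}$. We may also assume that $|p - p'| < 1$ and $|n - n'| < 1$ within $\calA$.

Embed $\C^{3}$ in the quadric $Q = \{[w:v:u] : v \cdot v = wu\} \subset \PP^{4}$ by $x \mapsto [1:x:x \cdot x]$. The circle $(p,n)$ becomes the conic cut out by the plane
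\begin{displaymath} n \cdot v = (n \cdot p)w, \qquad u - 2p \cdot v + (p \cdot p - 1)w = 0. \end{displaymath}
Two such planes meet in more than a point under a Zariski closed condition. For real circles, it says that they lie on a common sphere or plane. There are two cases, according to whether it holds on all of $Z_{\calA} \times Z_{\calB}$.

\subsection{The cospherical case} We use Lie's model of oriented spheres, see \cite{Ce}. Equip $\R^{6} = \{(w,v,u,h)\}$ with the form $|v|^{2} - wu - h^{2}$, of signature $(4,2)$. To $A = (p,n)$ assign the totally isotropic plane
\begin{displaymath} \Lambda_{A} := \operatorname{span}\{(1,p,|p|^{2},0),\ (0,n,2p \cdot n,1)\}, \end{displaymath}
which determines $(p,n)$. We have $\Lambda_{A} \cap \Lambda_{A'} \neq 0$ exactly when $p - hn = p' - hn'$ for some $h \in \R$, or when $A,A'$ lie in the same oriented plane. Two cospherical or coplanar unit circles satisfy this for one of the signs of $n'$. By irreducibility the same sign works for all pairs. So we may assume that $\Lambda_{A} \cap \Lambda_{B} \neq 0$ for all $A \in \calA$ and $B \in \calB$.

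On the other hand, $\Lambda_{A} \cap \Lambda_{A'} = 0$ for distinct $A,A' \in \calA$. Otherwise $A$ and $A'$ would be coplanar, or mirror images in a plane orthogonal to $n - n'$. Since $|p - p'| < 1$ and $|n - n'| < 1$, they would meet in either case.

Fix distinct $A_{1},A_{2},A_{3} \in \calA$, and put $E := \Lambda_{A_{1}} \oplus \Lambda_{A_{2}}$. Each $\Lambda_{B}$ is spanned by its intersections with the two summands, so it lies in $E$, and it is determined by any of its vectors outside the summands. Hence every $\Lambda_{A}$, which meets all the $\Lambda_{B}$, lies in $E$ too. Now $\Lambda_{A_{3}}$ is the graph of an isomorphism $T \colon \Lambda_{A_{1}} \to \Lambda_{A_{2}}$, and the form $\langle k,Tk' \rangle$ is alternating. It is non-zero, since $E$ is too large to be totally isotropic. Thus $E$ has signature $(2,2)$, and $E^{\perp}$ is a positive definite plane.

For $e = (w,v,u,h) \in E^{\perp}$, put $f_{e}(x) := v \cdot x - (w|x|^{2} + u)/2$. Every member of $\calA \cup \calB$ satisfies
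\begin{equation}\label{lie} f_{e}(p) = 0 \quad \text{and} \quad \nabla f_{e}(p) \cdot n = h. \end{equation}
If $e \neq 0$, then $|\nabla f_{e}|^{2} = |v|^{2} - wu > 0$ on $\{f_{e} = 0\}$. So the common zero set of the $f_{e}$ is a line or a round circle $\Gamma$ of some radius. Let $G$ be the group of translations or rotations moving $\Gamma$ along itself. It preserves every $f_{e}$. At $p \in \Gamma$, equations \eqref{lie} determine $n$ up to reflection in the normal plane of $\Gamma$. Hence $\calA \cup \calB$ lies in two orbits $\{gA\}$ and $\{g\rho A\}$.

One of them, say the first, contains uncountably many members of $\calA$. Its circles are then pairwise disjoint, by Lemma \ref{orbit}. So $\calB$ lies in the second orbit, and we have a pair of type (I).

\subsection{The other case: a parametrisation} Now a general pair $(A,B) \in Z_{\calA} \times Z_{\calB}$ has planes meeting in a single point $x(A,B)$, which depends rationally on the pair. It lies on $Q$, as this is so on $\calA \times \calB$. We first obtain a biquadratic parametrisation, of the kind found by Schicho \cite{Sc} and used in \cite{SK}.

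The map $x(\cdot,B)$ is non-constant for general $B$, since the members of $\calA$ are disjoint. So is $x(A,\cdot)$ for general $A$, since three points determine a circle. Letting $B$ run along a suitable curve in $Z_{\calB}$, we see that the general $A$ lies on a fixed surface. Thus the closure of the image of $x$ is an irreducible real surface, swept by both families.

Let $Y$ be a real resolution of this surface. Let $a,b$ be the classes of the strict transforms of general $A,B$, and let $h$ be the hyperplane class. These transforms are smooth rational curves, and chains of them join general points, so $Y$ is rational. We have
\begin{displaymath} a \cdot b = 1, \qquad h \cdot a = h \cdot b = 2, \qquad a^{2},b^{2} \geq 0. \end{displaymath}
Also $a^{2}$ is even, since two members of $\calA$ have no common real point. By the Hodge index theorem, $a^{2} + b^{2} - 2 = (a - b)^{2} \leq 0$. Equality would force $a = b$ and $a^{2} = 1$. Hence $a^{2} = 0$ and $b^{2} \in \{0,1\}$.

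Suppose that $b^{2} = 1$. Adjunction gives $K_{Y} \cdot a = -2$ and $K_{Y} \cdot b = -3$. So $\chi(b - a) = 1$, and $h^{2}(b - a) = 0$ because $(K_{Y} - b + a) \cdot a < 0$. Thus $b - a$ is the class of a real effective divisor. This divisor has finite image in $Q$, since $h \cdot (b - a) = 0$. It meets the general member of $\calA$ in a real point, since $a \cdot (b - a) = 1$. This contradicts the disjointness of $\calA$.

So $a^{2} = b^{2} = 0$, and the two pencils give a real birational map $Y \to \PP^{1} \times \PP^{1}$. Its inverse is a generically injective parametrisation
\begin{displaymath} x(s,t) = V(s,t)/W(s,t), \qquad V \cdot V = WU, \end{displaymath}
by real forms of bidegree $(2,2)$. Uncountably many of the curves $s = \mathrm{const}$ are in $\calA$, and uncountably many of the curves $t = \mathrm{const}$ are in $\calB$.

\subsection{Using the radii} Write $W = w_{2}(s)t^{2} + w_{1}(s)t + w_{0}(s)$ and $D := 4w_{0}w_{2} - w_{1}^{2}$. For a quadratic parametrisation of a unit circle, the squared distance between the points $t$ and $t'$ is $D(t - t')^{2}/(W(t)W(t'))$; it suffices to check this when $W = 1 + t^{2}$. Therefore, for all complex $s$,
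\begin{equation}\label{roots} V(s,t) \cdot V(s,t') = -\tfrac{1}{2}D(s)(t - t')^{2} \quad \text{if $t,t'$ are the roots of } W(s,\cdot). \end{equation}
The same formula in the other variable gives
\begin{equation}\label{speed} \partial_{s}x \cdot \partial_{s}x = \widetilde{D}(t)/W^{2}, \end{equation}
where $-\widetilde{D}$ is the discriminant of $W$ in $s$. We parametrise isotropic vectors by
\begin{displaymath} \sigma(\xi) := (\xi_{1}^{2} - \xi_{2}^{2},\ i(\xi_{1}^{2} + \xi_{2}^{2}),\ -2\xi_{1}\xi_{2}), \qquad \xi \in \C^{2}. \end{displaymath}
Note that $\sigma(\xi) \cdot \sigma(\xi') = -2\det(\xi,\xi')^{2}$ and $|\sigma(\xi)|^{2} = 2|\xi|^{4}$.

We claim that $D$ has no simple root $s_{0}$. Otherwise $W(s_{0},\cdot) \not\equiv 0$ has a double root $t_{0}$, and $\partial_{s}W(s_{0},t_{0}) \neq 0$. We may take $s_{0},t_{0}$ finite. Near this point, $\zeta = \sqrt{-D(s)}$ is a coordinate on $\{W = 0\}$, and by \eqref{roots} the function $V(\zeta) \cdot V(-\zeta)$ vanishes to order exactly $4$. If $V(s_{0},t_{0}) \neq 0$, then locally $V = \sigma(\xi(\zeta))$, so this function is the square of an odd function. Its order would then be $2$ modulo $4$. Hence $V(s_{0},t_{0}) = 0$, and $x(\cdot,t_{0})$ has no pole at $s_{0}$. But $\widetilde{D}(t_{0}) \neq 0$, so this contradicts \eqref{speed}.

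The binary quartic $D$ is non-negative on the real line, so $D = \delta^{2}$ for a real quadratic form $\delta \neq 0$. Thus $W$ splits into conjugate factors over $\C(s)$. Either $W = W_{1}(s)W_{2}(t)$, or $W = \pm L\overline{L}$ for an irreducible form $L$ of bidegree $(1,1)$.

\smallskip
\emph{The case $W = W_{1}W_{2}$.} Both factors are definite. In suitable angular coordinates, we have $x = \sum_{|j|,|k| \leq 1} c_{jk}e^{i(js + kt)}$. Put $\alpha := c_{11}$ and $\beta := c_{-1,1}$. The coordinate curves are unit circles, so the coefficients of $e^{it}$ and $e^{is}$, namely
\begin{displaymath} \alpha e^{is} + c_{01} + \beta e^{-is} \quad \text{and} \quad \alpha e^{it} + c_{10} + \overline{\beta}e^{-it}, \end{displaymath}
are isotropic and have constant norm. In particular $\alpha,\beta$ are isotropic, and $\alpha \cdot \beta = \alpha \cdot \overline{\beta} = 0$.

Suppose that $\alpha \neq 0$. Then $\beta$ and $\overline{\beta}$ are both parallel to $\alpha$, so $\beta = 0$. Next, $c_{01}$ and $c_{10}$ are parallel to $\alpha$, and they vanish because the norms are constant. So $x$ depends only on $s + t$, which is impossible. Hence $\alpha = 0$, and by symmetry $\beta = 0$. Now $x$ is the sum of a function of $s$ and a function of $t$, and we have a pair of type (II).

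\smallskip
\emph{The case $W = \pm L\overline{L}$.} We show that this does not occur. Parametrise $\{L = 0\}$ by $s$. There $V$ is an isotropic vector of quartic forms, so $V = \gamma(s)\sigma(\xi(s))$, where $\xi$ is a coprime pair of forms of degree $d \leq 2$, and $\gamma$ has degree $4 - 2d$. For real $s$, formula \eqref{roots} says that $|\gamma|^{2}|\xi|^{4}$ is a non-zero constant multiple of $\delta^{4}$.

If $d = 0$, the circles of both families lie in parallel planes. Intersecting ones are then coplanar, which we have excluded. So $d \geq 1$. As $|\xi|^{2}$ has no real zeros, the roots of $\delta$ are non-real. The curves $\{L = 0\}$ and $\{\overline{L} = 0\}$ meet over these two roots. Choose coordinates $(z_{1},z_{2})$ in which the real points are $|z_{1}| = |z_{2}| = 1$, and the two curves meet at $(0,0)$ and $(\infty,\infty)$. After rotating $z_{2}$, the curves are $z_{2} = rz_{1}$ and $z_{2} = z_{1}/r$, with $0 < r \neq 1$. We can take
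\begin{displaymath} W = 1 + r^{2} - r(z_{1}/z_{2} + z_{2}/z_{1}), \qquad V = V_{-2} + \dots + V_{2}. \end{displaymath}
Here $V$ is a Laurent polynomial with exponents in $\{-1,0,1\}^{2}$, real at real points, and $V_{k}$ is its homogeneous part of degree $k$. Put
\begin{displaymath} \Phi(z) := V(z,rz) = \sum_{k} e_{k}z^{k} = z^{-2}\gamma(z)\sigma(\xi(z)), \end{displaymath}
with $\gamma,\xi$ now written in the coordinate $z$. If $V_{1} = \alpha z_{1} + \beta z_{2}$, then the reality of $V$ gives
\begin{equation}\label{coefficients} \alpha + r\beta = e_{1} \quad \text{and} \quad \alpha + \beta/r = \overline{e_{-1}}. \end{equation}

By \eqref{roots}, for a parametrised unit circle the value of $|V|$ at the roots of $W$ depends only on $W$. Our $W$ is invariant under rotating both variables, and under swapping them. So $|\Phi|$ takes one and the same constant value on $|z| = 1$ and on $|z| = 1/r$. On these two curves $|\gamma|^{2}$ and $|\xi|^{2}$ are real trigonometric polynomials dividing a constant, so they are constant. In particular, $\gamma$ is a monomial.

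Suppose that $V_{2} \neq 0$. Then $e_{\pm 2} \neq 0$, so $\gamma$ vanishes neither at $0$ nor at $\infty$, and $d = 2$. Write $\xi = \eta_{0} + \eta_{1}z + \eta_{2}z^{2}$, where $\eta_{0},\eta_{2} \neq 0$. In terms of the Hermitian product, the constancy of $|\xi|$ gives
\begin{displaymath} \langle \eta_{2},\eta_{0} \rangle = 0 \quad \text{and} \quad \langle \eta_{1},\eta_{0} \rangle + \tau^{2}\langle \eta_{2},\eta_{1} \rangle = 0, \qquad \tau \in \{1,1/r\}. \end{displaymath}
Hence $\eta_{1} = 0$ and $e_{\pm 1} = 0$. By \eqref{coefficients}, $V_{\pm 1} = 0$. So $x(-z_{1},-z_{2}) = x(z_{1},z_{2})$, contrary to generic injectivity.

Suppose finally that $V_{2} = 0$. Then $\gamma$ vanishes at $0$ and $\infty$, so $d = 1$, and $e_{\pm 1}$ are non-zero isotropic vectors. Since $|\Phi|$ is constant on $|z| = 1$, we have $e_{1} \cdot \overline{e_{-1}} = 0$. By \eqref{coefficients}, $\alpha$ and $\beta$ are therefore multiples of one vector. Comparing the means of $|\Phi|^{2}$ on $|z| = 1$ and $|z| = 1/r$ gives $|e_{1}| = r|e_{-1}|$. That is, $|\alpha + r\beta| = |r\alpha + \beta|$, so $|\alpha| = |\beta|$. Consequently $V_{\pm 1}$ vanish on a real curve $z_{2} = \lambda z_{1}$, with $|\lambda| = 1$. There $x = V_{0}/W$ is constant, so all the circles $z_{1} = \mathrm{const}$ share a point. This contradicts the disjointness of $\calA$, and Lemma \ref{pairs} is proved. \qed

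\end{document}
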